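\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\div}{\operat0name{div}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{Global existence of weak solutions to the Lowengrub--Truskinovsky
equations in bounded domains with the no-slip boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the quasi-incompressible Navier--Stokes/Cahn--Hilliard
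equations of Lowengrub and Truskinovsky, which describe two viscous fluids of
different densities. We prove that global weak solutions exist for large data
of finite energy in every smooth bounded domain in two or three dimensions,
under the no-slip condition. The original quadratic gradient energy is kept,
the density ratio is arbitrary, and the logarithmic and double obstacle
potentials are allowed. The earlier global results known to us either modify
the gradient energy or are set on the torus. The proof adapts the parabolic
regularization and the effective velocity used by L\"u, Zhang and Zhong for
quantum fluids. The new ingredient is a boundary corrector which makes the
effective velocity vanish on the wall and whose inertial terms are controlled
by Hardy's inequality. In general the pressure is a measure. We show that this
is unavoidable for bounded potentials, and that the pressure is a function for
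sufficiently singular ones.
\end{abstract}

Keywords: quasi-incompressible two-phase flow; global weak solutions; no-slip
boundary condition; effective velocity.

Math Subject Classification: 35Q35; 76T06; 35D30

\section{Introduction}

In the theory of Lowengrub--Truskinovsky \cite{LT}, a mixture of two viscous
incompressible fluids separated by a diffuse interface obeys
\begin{equation}\label{LT}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\div\bS+\na p
   =-\div(\rho\kappa(c)\na c\otimes\na c),\\
(\rho c)_t+\div(\rho cu)=\div(m(c)\na\mu),\\
\mu=\beta p+f'(c)+\cK(c),
\end{cases}
\end{equation}
where
\[
\frac1\rho=\alpha+\beta c,\qquad
\bS=2\nu(c)\mathcal Du+\lambda(c)\div u\,\mathbb I,\qquad
\cK(c)=\frac12\kappa'(c)|\na c|^2-\frac1\rho\div(\rho\kappa(c)\na c).
\]
The unknowns are the mass-averaged velocity $u$, the difference
$c\in[-1,1]$ of the mass fractions, the chemical potential $\mu$ and the
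pressure $p$. The symmetric part of $\na u$ is written $\mathcal Du$. The pure
fluids have densities $\rho_\pm=(\alpha\mp\beta)^{-1}$, and we label them so
that $0<\beta<\alpha$. They fill a bounded connected open set
$\Omega\subset\mathbb R^d$, $d=2,3$, with smooth boundary and outer normal $n$.
We prescribe
\begin{equation}\label{bc}
u=0,\quad \p_nc=\p_n\mu=0\ \text{ on }\p\Omega,\qquad
(u,c)|_{t=0}=(u_0,c_0).
\end{equation}
The energy of the system is
\[
E\triangleq\int_\Omega\rho\Big(\frac12|u|^2+f(c)+\frac12\kappa(c)|\na c|^2\Big)dx.
\]
In \cite{LT} the coefficient $\kappa$ is constant. If $\kappa$ is proportional
to $\rho^3$, the gradient energy is the Dirichlet energy of the volume
fraction, as in \cite{ADGK,SR}.

When $\beta=0$, system \eqref{LT} is the so-called model H, whose theory is well
developed; see Abels \cite{A1}. For unequal densities,
Abels--Garcke--Gr\"un \cite{AGG} proposed a different model with a solenoidal
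velocity, and its weak solutions were constructed in \cite{ADG}. In both models
the pressure is absent from the chemical potential, so that the dissipation of
$\na\mu$ controls $\na^2c$. For \eqref{LT} this argument fails. It requires a
bound on $\mu-\beta p$, whereas the momentum equation determines $p$ only up to
the time derivative of a function. The energy alone then bounds the capillary
stress in $L^1$, which does not permit a passage to the limit.

Abels \cite{A2} obtained global weak solutions after replacing the gradient
energy by one which grows like $|\na c|^q$ with $q>d$. For quadratic energies he
proved local strong well-posedness \cite{A3}. Recently, Fei--Fei--Liu--Wu
constructed global weak solutions of a quasi-incompressible model on the torus,
first with a higher order fractional energy \cite{F1}, and then without
regularizing the energy, for a class of singular potentials \cite{F2}. The
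latter work is the closest to ours. It relies on a reduction to a Korteweg-type
system and on estimates inspired by the Bresch--Desjardins (BD) entropy
\cite{BD,BDL}. (We know \cite{F1,F2} only through their abstracts.)

Estimates of BD type are obtained by testing the momentum equation with
$\na\log\rho$. This field does not vanish on $\p\Omega$, so it is not admissible
under the no-slip condition. The weak theory of Korteweg and quantum fluids in
\cite{AS,JP,LZZ}, for instance, is also set on the torus. To our knowledge,
global existence with large data for the unmodified problem
\eqref{LT}--\eqref{bc} has remained open. We prove it here.

We use the following notation. The time $T\in(0,\infty)$ is arbitrary,
$Q\triangleq\Omega\times(0,T)$, and $\int$ and $\iint$ denote integrals over
$\Omega$ and $Q$. The mean of $g$ over $\Omega$ is $\bar g$. Function spaces with
no indicated domain are taken over $\Omega$. We assume that
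\begin{equation}\label{H1}
\nu,\lambda,m,\kappa\in C^\infty([-1,1]),\qquad \nu,m,\kappa>0,\qquad
2\nu+d\lambda\ge0,
\end{equation}
and that, for some constant $\theta\ge0$,
\begin{equation}\label{H2}
\begin{cases}
f(c)=f_0(c)-\frac\theta2c^2,\quad
f_0:\mathbb R\to(-\infty,+\infty]\text{ is convex and lower semicontinuous},\\
f_0\in C^\infty((-1,1)),\quad f_0=+\infty\text{ outside }[-1,1].
\end{cases}
\end{equation}
The double obstacle potential corresponds to $f_0=0$ on $[-1,1]$. The
logarithmic (Flory--Huggins) potential corresponds to a positive multiple of
\[
F(c)\triangleq(1+c)\log(1+c)+(1-c)\log(1-c).
\]
The data have finite energy and contain both fluids:
\begin{equation}\label{H3}
u_0\in L^2,\qquad c_0\in H^1,\qquad f_0(c_0)\in L^1,\qquad
c_0\not\equiv1,\quad c_0\not\equiv-1.
\end{equation}
Thus $\rho_0\triangleq(\alpha+\beta c_0)^{-1}$ satisfies
$\rho_-<\bar\rho_0<\rho_+$. We write $E_0$ for the initial energy. The pressure
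will belong to the dual of the reflexive space
\[
V\triangleq\{\eta\in L^{5/2}(Q):\ \eta_t\in L^2(0,T;L^{3/2})\}
\subset C([0,T];L^{3/2}).
\]

\begin{definition}\label{def}
We call $(u,c,\mu,p)$ a weak solution of \eqref{LT}--\eqref{bc} on $(0,T)$ if
the following conditions hold with $\rho=(\alpha+\beta c)^{-1}$.

{\rm(i)} $|c|\le1$, $\p_nc=0$ on $\p\Omega$ for a.e.\ $t$, and
\[
\begin{cases}
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1_0),\quad
\mu\in L^\infty(0,T;H^1),\quad p\in V',\\
c\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap V,\quad \na c\in L^4(Q),\quad
f_0(c)\in L^\infty(0,T;L^1).
\end{cases}
\]

{\rm(ii)} For all scalar $\phi\in C^\infty(\overline Q)$ with $\phi(\cdot,T)=0$,
\begin{gather}
\int\rho_0\phi(\cdot,0)+\iint(\rho\phi_t+\rho u\cdot\na\phi)=0,\label{w1}\\
\int\rho_0c_0\phi(\cdot,0)
+\iint\big(\rho c\phi_t+(\rho cu-m(c)\na\mu)\cdot\na\phi\big)=0.\label{w2}
\end{gather}

{\rm(iii)} For all vector fields $z\in C^\infty(\overline Q)$ vanishing on
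$\p\Omega$ and at $t=T$,
\begin{equation}\label{w3}
\int\rho_0u_0\cdot z(\cdot,0)+\iint\big(\rho u\cdot z_t
+(\rho u\otimes u-\bS+\rho\kappa\na c\otimes\na c):\na z\big)
+\langle p,\div z\rangle=0.
\end{equation}

{\rm(iv)} The functional $\xi\triangleq\mu-\beta p+\theta c-\cK(c)\in V'$
satisfies
\begin{equation}\label{w4}
\langle\xi,\eta-c\rangle\le\iint\big(f_0(\eta)-f_0(c)\big)
\quad\text{for all }\eta\in V.
\end{equation}
\end{definition}

The main result is the following.

\begin{theorem}\label{th1}
Assume \eqref{H1}--\eqref{H3}. For every $T>0$, problem \eqref{LT}--\eqref{bc}
has a weak solution on $(0,T)$ such that
\begin{equation}\label{EI}
E(t)+\int_0^t\!\!\int\big(\bS:\na u+m(c)|\na\mu|^2\big)\le E_0
\quad\text{for a.e. }t\in(0,T).
\end{equation}
The pressure is a finite Radon measure on $\overline Q$. If
$f_0'(s)\to\pm\infty$ as $s\to\pm1$, then $|c|<1$ a.e.\ and
$f_0'(c)\in L^1(Q)$.
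\end{theorem}

Two comments explain condition (iv).

\begin{remark}
Inequality \eqref{w4} is the subdifferential form of $\xi=f_0'(c)$, that is, of
\eqref{LT}$_4$. Take $\eta=c+s\vartheta(c)\phi$ with
$\vartheta\in C^1_c((-1,1))$ and $\phi\in C^1(\overline Q)$, and let
$s\to0^\pm$. This gives
$\langle\xi,\vartheta(c)\phi\rangle=\iint f_0'(c)\vartheta(c)\phi$. Hence $\xi$
differs from $f_0'(c)$ only by a reaction to the constraint $|c|\le1$. We borrow
this kind of formulation from Bonetti--Rocca--Scala--Schimperna \cite{BRSS}, who
used it for damped wave equations with constraints.
\end{remark}

\begin{remark}
If $f_0(-1)<\infty$, as for the logarithmic and double obstacle potentials, then
Theorem \ref{th1} becomes false when $p\in L^1(Q)$ is required. Let $c_0=-1$, so
that $\rho_0=\rho_+$, on a ball in $\Omega$. Let $u_0=\na\phi$, where
$\phi\ge0$ is smooth, nonzero and supported in that ball. If $p\in L^1(Q)$, then
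by \eqref{w3} the function $t\mapsto\int\rho u\cdot\na\phi$ has a continuous
representative, equal to $\rho_+\|\na\phi\|_{L^2}^2>0$ at $t=0$. By \eqref{w1},
$\int\rho(t)\phi>\rho_+\int\phi$ for small $t>0$. This contradicts
$\rho\le\rho_+$.
\end{remark}

A sufficiently strong barrier prevents such impacts.

\begin{theorem}\label{th2}
In addition to \eqref{H1}--\eqref{H3}, assume that for some $\gamma>3/2$ and
$C_0\ge1$,
\begin{equation}\label{H4}
C_0^{-1}(1-s^2)^{-\gamma-2}\le1+f_0''(s)\le C_0(1-s^2)^{-\gamma-2},
\qquad|s|<1.
\end{equation}
Then the solution constructed in Theorem \ref{th1} satisfies
$p,f'(c)\in L^r(Q)$ with $r=\frac{5\gamma}{3\gamma+3}>1$, and \eqref{LT}$_4$
holds a.e.\ in $Q$.
\end{theorem}

\begin{remark}
Neither theorem restricts the size of the data or the ratio $\rho_+/\rho_-$. No
algebraic relation among $\nu,\lambda,\kappa$ is imposed, and the bulk viscosity
may vanish. We do not treat degenerate mobilities or uniqueness.
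\end{remark}

Let us describe the method. Eliminating $p$ turns \eqref{LT} into a Korteweg
system with a nonlocal friction; this reduction is known \cite{FK,F2}. We then
use two ideas from the work of L\"u--Zhang--Zhong \cite{LZZ}, which builds on
Li--Xin \cite{LX} and on \cite{BD,BDL}. The first is to make the continuity
equation parabolic, with a singular term that confines the density, and to add
compensating and damping terms to the momentum equation. The second is to gain a
derivative of the density from capillarity, by means of an effective velocity
$u+\delta\na\log\rho$.

We choose a function $\psi$ of $\rho$ such that the gradient energy is
$\frac12|\na\psi|^2$, and replace this effective velocity by
\[
w=u+\delta\rho^{-1}\Xi(\psi),\qquad \Xi(\psi)=\na\psi-\div\cT\psi .
\]
Here $\cT\psi$ is an antisymmetric matrix field chosen so that $w=0$ on
$\p\Omega$. We only need the cross term $\int u\cdot\Xi(\psi)$ in the kinetic
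energy of $w$. Since $\div\Xi(\psi)=\Delta\psi$, the corrector does not affect
the capillary force or the singular potential. These produce the dissipation
$\|\Delta\psi\|_{L^2}^2$, which absorbs the viscous term.

The difficulty lies in the inertial terms. In three dimensions
$u\cdot\na\psi$ is not controlled in $L^2(Q)$, and a corrector destroys the
cancellation that removes this term on the torus. We therefore build $\cT\psi$
from averages of $\psi$ over balls whose radius is proportional to the distance
from the wall. Each troublesome derivative can then be moved onto the averaging
kernel, at the cost of one inverse power of the distance. Hardy's inequality for
$u$ and the boundedness of $\psi$ pay for this. Solenoidal correctors combined
with Hardy's inequality go back to Leray and Hopf (see \cite{Ga}) and to Kato
\cite{Ka}, and averages with variable radius are also classical. What is
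particular here is that the corrector is a linear operator applied to the
transported unknown itself.

Section 2 contains the approximate system and its uniform estimates, and
Section 3 the resulting convergences. Theorems \ref{th1} and \ref{th2} are
proved in Sections 4 and 5.

\section{A priori estimates}

Fix $\ell\in C^\infty(\overline\Omega)$ which is positive in $\Omega$ and equals
${\rm dist}(\cdot,\p\Omega)$ near $\p\Omega$. We shall use the
Gagliardo--Nirenberg, Hardy and Korn inequalities
\begin{equation}\label{std}
\|g\|_{W^{1,4}}^2\le C\|g\|_{L^\infty}\|g\|_{H^2},\qquad
\|u/\ell\|_{L^2}\le C\|\na u\|_{L^2},\qquad
\int\bS:\na u\ge(\min\nu)\|\na u\|_{L^2}^2,
\end{equation}
valid for $g\in H^2$ and $u\in H^1_0$, together with three standard facts.
\begin{itemize}
\item[(a)] There is a linear operator $\mathcal B$, bounded from $L^s$ to
$W^{1,s}_0$ for every $1<s<\infty$, with $\div\mathcal Bg=g-\bar g$
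(Bogovski\u{\i}; see \cite[Section III.3]{Ga}).
\item[(b)] Let $X_0\Subset X\subset X_1$ be Banach spaces. A set bounded in
$L^2(0,T;X_0)$, with time derivatives bounded in $L^1(0,T;X_1)$, is relatively
compact in $L^2(0,T;X)$. A set bounded in $L^\infty(0,T;X_0)$, with time
derivatives bounded in $L^2(0,T;X_1)$, is relatively compact in $C([0,T];X)$
\cite[Corollary 4]{Si}.
\item[(c)] Let $Z\triangleq L^2(0,T;H^1_0)\cap L^4(Q)$. If $y,z\in Z$ and
$y_t,z_t\in Z'$, then $y,z\in C([0,T];L^2)$ and
$[\int y\cdot z]_0^T=\langle y_t,z\rangle+\langle z_t,y\rangle$
(see \cite[Chapter II]{CV}).
\end{itemize}

We regard $c=(\rho^{-1}-\alpha)/\beta$ as a function of
$\rho\in[\rho_-,\rho_+]$ and set
\[
\psi\triangleq\Psi(\rho),\qquad
\Psi'(\rho)=\frac{\sqrt{\kappa(c)}}{\beta\rho^{3/2}},\qquad \Psi(\rho_-)=0,
\qquad b\triangleq\rho\Psi'(\rho).
\]
Each of $c,\rho,\psi$ is a smooth function of any other on a compact interval.
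We have $\na\psi=-\sqrt{\rho\kappa}\,\na c$ and $d\rho/dc=-\beta\rho^2$, so that
\begin{equation}\label{K}
\rho\kappa\na c\otimes\na c=\na\psi\otimes\na\psi,\qquad
\cK(c)=\beta\Big(b\Delta\psi+\frac12|\na\psi|^2\Big).
\end{equation}
For $0<\ve<1$, let $f_\ve\triangleq f+\ve F$ and
$W_\ve(\rho)\triangleq\rho f_\ve(c)$. Then
\begin{equation}\label{W}
\rho W_\ve'-W_\ve=-\frac{f_\ve'(c)}\beta,\qquad
W_\ve''=\frac{f_\ve''(c)}{\beta^2\rho^3}
\ge\frac{f_0''(c)-\theta}{\beta^2\rho^3},\qquad
\lim_{\rho\to\rho_\pm}W_\ve'(\rho)=\pm\infty .
\end{equation}
The limits hold because $\rho f(c)$ is semiconvex in $\rho$, while the
derivative of $\rho F(c)$ is $F-F'/(\beta\rho)$.

The approximate system is
\begin{equation}\label{app}
\begin{cases}
\rho_t+\div(\rho u)=G,\\
(\rho u)_t+\div(\rho u\otimes u)-\div\bS+\rho\na q+\beta^{-1}\na\mu=R,\\
\beta\div(m(c)\na\mu)=\div u,\qquad\bar\mu=0,
\end{cases}
\end{equation}
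with the boundary conditions in \eqref{bc}, where
\[
q\triangleq W_\ve'(\rho)-\Psi'(\rho)\Delta\psi,\qquad
G\triangleq-\frac{\ve q}{\Psi'(\rho)^2},\qquad
R\triangleq\frac12Gu-\ve|u|^2u .
\]
In terms of $\psi$, the first equation is semilinear and parabolic:
\begin{equation}\label{psi}
\psi_t+u\cdot\na\psi+b\div u=\Psi'(\rho)G
=\ve\Delta\psi-\ve\frac{W_\ve'(\rho)}{\Psi'(\rho)} .
\end{equation}
The third equation is understood as
\begin{equation}\label{mu}
\beta\int m(c)\na\mu\cdot\na\phi=\int u\cdot\na\phi
\qquad\text{for all }\phi\in H^1.
\end{equation}
It determines $\mu$ from $(c,u)$, and $\|\mu\|_{H^1}\le C\|u\|_{L^2}$.

The initial data are $u_0$ and
$\rho_{0\ve}\triangleq(1-\ve)e^{\ve\Delta}\rho_0+\ve\bar\rho_0$, where
$e^{t\Delta}$ is the Neumann heat semigroup. The function $\rho_{0\ve}$ is
smooth, has mean $\bar\rho_0$, takes values in a compact subset of
$(\rho_-,\rho_+)$, and tends to $\rho_0$ in $H^1$. Put
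\[
E_\ve\triangleq\int\Big(\frac12\rho|u|^2+W_\ve(\rho)+\frac12|\na\psi|^2\Big).
\]
Jensen's inequality for the convex function $\rho f(c)+C\rho^2$ and the
boundedness of $F$ give
\begin{equation}\label{E0}
E_\ve(0)\le C,\qquad\limsup_{\ve\to0}E_\ve(0)\le E_0 .
\end{equation}
Throughout, $C$ may depend on $\Omega$, $T$, the coefficients and the data, but
not on $\ve$.

We first record two properties of $q$.

\begin{lemma}\label{lq}
Suppose that $\psi\in H^2$, $\p_n\psi=0$, $\rho_-<\rho<\rho_+$ a.e., and
$W_\ve'(\rho)\in L^2$. Then
\begin{equation}\label{coer}
-\int q\Delta\psi\ge
C^{-1}\Big(\|\psi\|_{H^2}^2+\int f_0''(c)|\na c|^2\Big)-C\|\psi\|_{H^1}^2 .
\end{equation}
Moreover, $f_\ve'(c)\in L^2$, and for every $z\in H^1_0$,
\begin{equation}\label{cons}
\int q\div(\rho z)=\int\na\psi\otimes\na\psi:\na z
-\frac1\beta\int\big(f_\ve'(c)+\cK(c)\big)\div z .
\end{equation}
\end{lemma}

\pf Let $\rho_j$ be the projection of $\rho$ onto
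$[\rho_-+1/j,\rho_+-1/j]$. By semiconvexity, $|W_\ve'(\rho_j)|$ and
$|W_\ve(\rho_j)|$ are at most $C(1+|W_\ve'(\rho)|)$. Hence
$W_\ve'(\rho_j)\to W_\ve'(\rho)$ and $W_\ve(\rho_j)\to W_\ve(\rho)$ in $L^2$.
Let $j\to\infty$ in
\[
-\int W_\ve'(\rho_j)\Delta\psi
=\int_{\{\rho_j=\rho\}}W_\ve''(\rho)\Psi'(\rho)|\na\rho|^2,
\]
using \eqref{W} and Fatou's lemma. Adding $\int\Psi'(\rho)|\Delta\psi|^2$ and
applying the $H^2$ estimate for the Neumann problem, we obtain \eqref{coer}.

The same truncation shows that $\na W_\ve(\rho)=W_\ve'(\rho)\na\rho$ in
$L^{4/3}$. By \eqref{W}, it follows that $f_\ve'(c)\in L^2$ and
$\int W_\ve'(\rho)\div(\rho z)=-\beta^{-1}\int f_\ve'(c)\div z$. Furthermore,
\[
-\int\Psi'\Delta\psi\div(\rho z)=-\int\Delta\psi\,(b\div z+z\cdot\na\psi)
=\int\na\psi\otimes\na\psi:\na z
-\int\Big(b\Delta\psi+\frac12|\na\psi|^2\Big)\div z .
\]
Together with \eqref{K}, this is \eqref{cons}. \epf

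The next lemma provides the approximate solutions and their energy estimate.

\begin{lemma}\label{lex}
For each $\ve$, system \eqref{app} has a solution with the above data such that
$\rho_-<\rho<\rho_+$ a.e., $\p_n\psi=0$, and
\[
\psi\in L^2(0,T;H^2),\qquad \psi_t,\,W_\ve'(\rho)\in L^2(Q),\qquad
u,\,\rho u\in Z,\qquad(\rho u)_t\in Z'.
\]
Equations \eqref{psi} and \eqref{mu} hold a.e., and for all $z\in Z$,
\begin{equation}\label{mom}
\langle(\rho u)_t,z\rangle=\iint\Big((\rho u\otimes u-\bS):\na z
+q\div(\rho z)+(R-\beta^{-1}\na\mu)\cdot z\Big).
\end{equation}
For a.e.\ $t$,
\begin{equation}\label{en}
E_\ve(t)+\int_0^t\!\!\int\Big(\bS:\na u+m|\na\mu|^2
+\frac{\ve q^2}{\Psi'(\rho)^2}+\ve|u|^4\Big)\le E_\ve(0).
\end{equation}
\end{lemma}

\pf {\it Step 1: Galerkin solutions.} Let $X_N$ be spanned by the first $N$
eigenfunctions of the vector Dirichlet Laplacian, and let $P_N$ be the $L^2$
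projection onto $X_N$. We look for $u(t)\in X_N$ with $u(0)=P_Nu_0$, and solve
\eqref{psi}, \eqref{mu} and the projection of \eqref{app}$_2$.

In the projected equation, eliminate $\rho_t$ by \eqref{app}$_1$ and integrate by
parts in the terms containing $\Delta\psi$. Only $\psi$ and $\na\psi$ remain,
the latter at most quadratically. Since $v\mapsto P_N(\rho v)$ is invertible on
$X_N$, the system takes the form
$(\psi_t-\ve\Delta\psi,u_t)=\mathcal N(\psi,u)$. The map $\mathcal N$ is locally
Lipschitz from
\[
\{\psi\in W^{1,4}:\ \Psi(\rho_-)<\psi<\Psi(\rho_+)\text{ on }\overline\Omega\}
\times X_N
\]
to $L^4\times X_N$. By semilinear parabolic theory \cite[Section 3.3]{He}, there
is a local solution, classical for $t>0$. It continues as long as it remains
bounded in $W^{1,4}\times X_N$ and $\rho$ stays away from $\rho_\pm$.

Test the momentum equation with $u$. The inertial terms give
$\frac d{dt}\int\frac12\rho|u|^2+\frac12\int G|u|^2$, and the last integral
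cancels against the first term of $R$. Moreover,
\[
-\int q\div(\rho u)=\int q(\rho_t-G)
=\frac d{dt}\int\Big(W_\ve+\frac12|\na\psi|^2\Big)+\ve\int\frac{q^2}{\Psi'^2},
\qquad\frac1\beta\int\na\mu\cdot u=\int m|\na\mu|^2 .
\]
So the Galerkin solution satisfies \eqref{en} with equality and with its own
initial energy. Since $\rho\ge\rho_-$, the velocity is bounded in $X_N$, and
hence in $C^1(\overline\Omega)$. By \eqref{W}, constants sufficiently close to
$\Psi(\rho_-)$ and $\Psi(\rho_+)$ are then sub- and supersolutions of
\eqref{psi}. Therefore $\rho$ stays in a compact subinterval of
$(\rho_-,\rho_+)$. Duhamel's formula and the singular Gronwall inequality now
bound $\psi$ in $W^{1,4}$. Thus the solution $(\psi_N,u_N)$ exists on $[0,T]$.

{\it Step 2: the limit $N\to\infty$.} In this step the bounds may depend on
$\ve$. By \eqref{en}, \eqref{std} and \eqref{coer}, $u_N$ is bounded in $Z$,
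$\psi_N$ in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$, and $\na\psi_N$ in $L^4(Q)$.
Hence $q_N$, $W_\ve'(\rho_N)$ and $\p_t\psi_N$ are bounded in $L^2(Q)$, and
$\rho_Nu_N$ is bounded in $Z$. By (b), a subsequence of $\psi_N$ converges in
$L^2(0,T;H^1)\cap C([0,T];L^2)$ and a.e. Fatou's lemma and \eqref{W} give
$\rho_-<\rho<\rho_+$ a.e. Consequently $W_\ve'(\rho_N)$, $q_N$ and $G_N$ converge
weakly in $L^2(Q)$ to $W_\ve'(\rho)$, $q$ and $G$.

The projections $P_N$ are uniformly bounded on $H^1_0\subset L^4$. So
$P_N(\rho_Nu_N)$ is bounded in $L^2(0,T;H^1_0)$, and its time derivative is
bounded in $L^{4/3}(0,T;H^{-1})$. Also $(I-P_N)(\rho_Nu_N)\to0$ in $L^2(Q)$. By
(b), a subsequence of $\rho_Nu_N$ converges in $L^2(Q)$, and thus $u_N\to u$ in
$L^s(Q)$ for all $s<4$. In particular
$|u_N|^2u_N\rightharpoonup|u|^2u$ in $L^{4/3}(Q)$. Every other nonlinear term is
the product of a weakly and a strongly convergent factor in $L^2(Q)$. We obtain
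\eqref{psi}, \eqref{mu}, the initial conditions, and \eqref{mom} for a dense set
of $z\in Z$. The right side of \eqref{mom} is continuous on $Z$, so \eqref{mom}
holds for all $z\in Z$. Finally, \eqref{en} follows by lower semicontinuity.
\epf

From \eqref{E0}, \eqref{en} and \eqref{std}, we have
\begin{gather}
\operatorname*{ess\,sup}_{0<t<T}
\big(\|u\|_{L^2}+\|\psi\|_{H^1}+\|\mu\|_{H^1}+\|f_0(c)\|_{L^1}\big)
+\|\na u\|_{L^2(Q)}+\|u\|_{L^{10/3}(Q)}\le C,\label{b1}\\
\|G\|_{L^2(Q)}\le C\ve^{1/2},\qquad
\|Gu\|_{L^{4/3}(Q)}+\ve\||u|^3\|_{L^{4/3}(Q)}\le C\ve^{1/4}.\label{b2}
\end{gather}
Since $\|u\cdot\na\psi\|_{L^{3/2}}\le\|u\|_{L^6}\|\na\psi\|_{L^2}$, equation
\eqref{psi} also gives
\begin{equation}\label{b3}
\|\psi\|_V+\|\rho\|_V+\|c\|_V\le C .
\end{equation}

We now construct the boundary corrector. For a matrix field $A$ we write
$(\div A)_i=\p_jA_{ij}$, with summation over repeated indices.

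\begin{lemma}\label{lT}
There is a linear operator $\cT$, mapping scalar functions to antisymmetric
matrix fields, such that
\begin{align}
\|\cT g\|_{W^{k,s}}&\le C_s\|g\|_{W^{k,s}},\qquad k=0,1,2,\quad1\le s<\infty,
\label{T1}\\
\|\ell\na\cT g\|_{L^\infty}&\le C\|g\|_{L^\infty},\qquad g\in H^2,\label{T2}\\
\|\cT\div Y\|_{L^2}&\le C\|Y/\ell\|_{L^2},\qquad Y\in H^1_0.\label{T3}
\end{align}
If $g\in H^2$ and $\p_ng=0$, then $\Xi(g)\triangleq\na g-\div\cT g$ satisfies
\begin{equation}\label{T4}
\Xi(g)\in H^1_0,\qquad\div\Xi(g)=\Delta g .
\end{equation}
\end{lemma}

\pf Choose $\tau>0$ with $\tau\,{\rm Lip}(\ell)\le1/2$. For $|y|\le1$, put
$X_y(x)=x+\tau\ell(x)y$. Then $X_y$ maps $\Omega$ injectively into itself, its
Jacobian $1+\tau y\cdot\na\ell$ is at least $1/2$, and
\begin{equation}\label{ell}
\tfrac12\ell(x)\le\ell(X_y(x))\le\tfrac32\ell(x).
\end{equation}
For $\chi\in C_c^\infty(\{|y|<1\})$, define
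\[
M_\chi g(x)\triangleq\int_{|y|<1}\chi(y)\,g(X_y(x))\,dy .
\]
By Minkowski's inequality and a change of variables, $M_\chi$ is bounded on
$L^s$ for $1\le s\le\infty$. The chain rule and an integration by parts in $y$
give, respectively,
\begin{equation}\label{M}
\p_iM_\chi g=M_\chi\p_ig+\tau\,\p_i\ell\,M_{y_j\chi}\p_jg,\qquad
\tau\ell\,M_\chi\p_jg=-M_{\p_j\chi}g .
\end{equation}
The first identity shows that $M_\chi$ is bounded on every $W^{k,s}$. The two
together show that $\ell\,\p_iM_\chi g$ is a sum of averages of $g$ of the same
type, with smooth coefficients. Hence
$\|\ell\na M_\chi g\|_{L^\infty}\le C\|g\|_{L^\infty}$. The second identity and
\eqref{ell} give
\[
|M_\chi\div Y|(x)\le C\int_{|y|<1}\Big|\frac Y\ell\Big|(X_y(x))\,dy,
\]
and therefore $\|M_\chi\div Y\|_{L^2}\le C\|Y/\ell\|_{L^2}$.

Now fix $\chi$ with integral one and set
\begin{equation}\label{Tdef}
(\cT g)_{ij}\triangleq\frac1\tau
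\big(\p_i\ell\,M_{\p_j\chi}g-\p_j\ell\,M_{\p_i\chi}g\big).
\end{equation}
The preceding bounds, applied to the kernels $\p_j\chi$, prove
\eqref{T1}--\eqref{T3}. Antisymmetry gives $\div\div\cT g=0$. For
$g\in C^\infty(\overline\Omega)$, the second identity in \eqref{M} turns
\eqref{Tdef} into
\[
(\cT g)_{ij}=\ell\,\big(\p_j\ell\,M_\chi\p_ig-\p_i\ell\,M_\chi\p_jg\big),
\]
where the bracket is smooth on $\overline\Omega$. On $\p\Omega$ we have
$\ell=0$, $\na\ell=-n$ and $M_\chi\na g=\na g$. Thus
$\div\cT g=\na g-n\,\p_ng$ there, and the trace of $\Xi(g)$ is $n\,\p_ng$. By
\eqref{T1} and density, this holds for every $g\in H^2$, which proves
\eqref{T4}. \epf

By \eqref{T1}, $\Xi$ extends to a bounded operator from $L^2$ to $H^{-1}$:
\[
\langle\Xi(g),u\rangle=-\int g\div u+\int(\cT g)_{ij}\,\p_ju_i .
\]
The following lemma is the key to the inertial terms. Its right side contains no
derivative of $\psi$.

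\begin{lemma}\label{lcanc}
For all $u\in H^1_0$ and $\psi\in H^2$,
\begin{equation}\label{canc}
\Big|\langle\Xi(u\cdot\na\psi),u\rangle+\int(u\cdot\na u)\cdot\Xi(\psi)\Big|
\le C\|\psi\|_{L^\infty}\|\na u\|_{L^2}^2 .
\end{equation}
\end{lemma}

\pf Both sides are continuous in $u\in H^1_0$, so we may take
$u\in C_c^\infty(\Omega)$. The expression to be estimated is $I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int(u\cdot\na u-u\div u)\cdot\na\psi,\qquad
I_2=\int\big(\cT(u\cdot\na\psi)\big)_{ij}\,\p_ju_i,\\
I_3=-\int(u\cdot\na u)\cdot\div\cT\psi .
\end{gather*}
An integration by parts gives
$I_1=\int\psi\big((\div u)^2-\p_iu_j\,\p_ju_i\big)$, which has the required
bound. Next, write $u\cdot\na\psi=\div(\psi u)-\psi\div u$. By \eqref{T3} and
\eqref{T1},
\[
|I_2|\le C\|\psi\|_{L^\infty}\big(\|u/\ell\|_{L^2}+\|\na u\|_{L^2}\big)
\|\na u\|_{L^2}.
\]
By \eqref{T2}, $|I_3|\le C\|\psi\|_{L^\infty}\|u/\ell\|_{L^2}\|\na u\|_{L^2}$.
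Hardy's inequality now gives \eqref{canc}. \epf

We can now prove the estimate that takes the place of the BD entropy. It holds
up to the boundary.

\begin{lemma}\label{lBD}
The solutions of Lemma \ref{lex} satisfy
\begin{equation}\label{BD}
\int_0^T\big(\|\psi\|_{H^2}^2+\|\na\psi\|_{L^4}^4\big)dt
+\iint f_0''(c)|\na c|^2\le C .
\end{equation}
\end{lemma}

\pf Write $D=\|\psi\|_{L^2(0,T;H^2)}<\infty$, $\Xi=\Xi(\psi)$ and $z=\Xi/\rho$.
By \eqref{T1} and \eqref{std},
\[
\|\Xi\|_{H^1}+\|\Xi\|_{L^4}^2+\|\na\rho\|_{L^4}^2\le C\|\psi\|_{H^2}.
\]
Together with \eqref{T4} and \eqref{b1}, this shows that $\Xi,z\in Z$ and
\begin{equation}\label{z}
\|z\|_{L^\infty(0,T;L^2)}\le C,\qquad\|z\|_{L^4(Q)}\le CD^{1/2},\qquad
\|\na z\|_{L^2(Q)}\le CD .
\end{equation}
Moreover, $\Xi_t=\Xi(\psi_t)\in L^2(0,T;H^{-1})$. Apply (c) to $\Xi$ and
$y/\rho$, with $y\in C_c^\infty(Q)$. We find
\[
z_t=\rho^{-1}\Xi_t-\rho^{-1}\rho_tz .
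\]
This belongs to $Z'$, because multiplication by $\rho^{-1}$ is bounded on $Z$ and
$\rho_tz\in L^{4/3}(Q)$. A second use of (c) gives
\begin{equation}\label{cross}
\Big[\int\rho u\cdot z\Big]_0^T=\langle(\rho u)_t,z\rangle
+\int_0^T\langle\Xi(\psi_t),u\rangle\,dt-\iint\rho_t\,u\cdot z .
\end{equation}

Insert \eqref{mom} into \eqref{cross}. By \eqref{T4}, $\div(\rho z)=\Delta\psi$.
By \eqref{app}$_1$,
\[
\iint\big(\rho u\otimes u:\na z-\rho_t\,u\cdot z\big)
=-\iint\big((u\cdot\na u)\cdot\Xi+Gu\cdot z\big).
\]
Expressing $\psi_t$ through \eqref{psi}, we arrive at
\begin{align*}
-\iint q\Delta\psi
={}&-\Big[\int\rho u\cdot z\Big]_0^T
-\int_0^T\Big(\langle\Xi(u\cdot\na\psi),u\rangle
+\int(u\cdot\na u)\cdot\Xi\Big)dt\\
&+\int_0^T\langle\Xi(\Psi'G-b\div u),u\rangle\,dt
-\frac1\beta\iint\na\mu\cdot z\\
&-\iint\bS:\na z-\iint\Big(\frac12Gu+\ve|u|^2u\Big)\cdot z
\ \triangleq\ \sum_{i=1}^6J_i .
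\end{align*}
By \eqref{b1} and \eqref{z}, $|J_1|+|J_4|\le C$. Lemma \ref{lcanc} gives
$|J_2|\le C\|\na u\|_{L^2(Q)}^2\le C$. Since $\Xi$ is bounded from $L^2$ to
$H^{-1}$,
\[
|J_3|\le C\big(\|G\|_{L^2(Q)}+\|\na u\|_{L^2(Q)}\big)\|\na u\|_{L^2(Q)}\le C .
\]
Finally, \eqref{b1}, \eqref{b2} and \eqref{z} give $|J_5|\le CD$ and
$|J_6|\le C\ve^{1/4}D^{1/2}$. In view of \eqref{coer},
\[
D^2+\iint f_0''(c)|\na c|^2\le C(1+D).
\]
Young's inequality and \eqref{std} yield \eqref{BD}. \epf

It remains to estimate the singular part of the pressure. Set
\[
\xi_\ve\triangleq f_0'(c)+\ve F'(c)\in L^2(Q),\qquad
\mathbb H\triangleq\rho u\otimes u-\bS+\na\psi\otimes\na\psi
+\beta^{-1}\big(\mu+\theta c-\cK(c)\big)\mathbb I .
\]
By \eqref{cons}, equation \eqref{mom} becomes
\begin{equation}\label{mom2}
\langle(\rho u)_t,z\rangle
=\iint\big(\mathbb H:\na z-\beta^{-1}\xi_\ve\div z+R\cdot z\big),\qquad z\in Z .
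\end{equation}
From \eqref{K}, \eqref{b1}, \eqref{b2} and \eqref{BD}, we have
\begin{equation}\label{HR}
\|\mathbb H\|_{L^{5/3}(Q)}\le C,\qquad\|R\|_{L^{4/3}(Q)}\le C\ve^{1/4}.
\end{equation}

\begin{lemma}\label{lxi}
For $\eta\in V$ and $z=\mathcal B\eta$,
\begin{equation}\label{rep}
\frac1\beta\iint\xi_\ve(\eta-\bar\eta)=-\Big[\int\rho u\cdot z\Big]_0^T
+\iint\big(\rho u\cdot z_t+\mathbb H:\na z+R\cdot z\big).
\end{equation}
For all sufficiently small $\ve$,
\begin{equation}\label{xi}
\|\xi_\ve\|_{L^1(Q)}+\|\xi_\ve\|_{V'}\le C .
\end{equation}
\end{lemma}

\pf By (a) and the embedding $W^{1,3/2}\subset L^3$,
\[
\|z\|_{L^{5/2}(0,T;W^{1,5/2}_0)}+\|z\|_{C([0,T];L^3)}+\|z_t\|_{L^2(Q)}
\le C\|\eta\|_V .
\]
Since $W^{1,5/2}\subset L^{15}$, interpolation gives
$\|z\|_{L^4(0,T;L^6)}\le C\|\eta\|_V$. Thus $z\in Z$, and \eqref{rep} follows
from \eqref{mom2} and (c). By \eqref{b1} and \eqref{HR},
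\begin{equation}\label{xi0}
\Big|\iint\xi_\ve(\eta-\bar\eta)\Big|\le C\|\eta\|_V .
\end{equation}

For the $L^1$ bound we use a device from the theory of the Cahn--Hilliard
equation \cite{KNP}. By \eqref{app}$_1$ and \eqref{b2},
$|\bar\rho(t)-\bar\rho_0|\le C\ve^{1/2}$. Define $c_*(t)$ by
$1/\bar\rho(t)=\alpha+\beta c_*(t)$. There is $\delta_0>0$ such that
$|c_*(t)|\le1-2\delta_0$ for all $t$ and all small $\ve$. The function
$f_0'+\ve F'$ is nondecreasing, and it is bounded on
$[-1+\delta_0,1-\delta_0]$ uniformly in $\ve$. Hence
$\xi_\ve(c-c_*)\ge\delta_0|\xi_\ve|-C$. Since
$\bar\rho-\rho=\beta\rho\bar\rho\,(c-c_*)$, it follows that
\[
|\xi_\ve|\le C\xi_\ve(\bar\rho-\rho)+C .
\]
Taking $\eta=\rho$ in \eqref{xi0} and using \eqref{b3}, we obtain the $L^1$
bound. Consequently
$|\iint\xi_\ve\bar\eta|\le C\sup_t|\bar\eta(t)|\le C\|\eta\|_V$. Together with
\eqref{xi0}, this proves \eqref{xi}. \epf

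\section{Compactness results}

From now on the solutions of Lemma \ref{lex} carry the index $\ve$. All limits
are taken along a suitable sequence $\ve\to0$. We start with the concentration.

\begin{lemma}\label{lc}
There is a function $c$ with the properties in Definition \ref{def}(i) such
that, for every $s<\infty$,
\begin{gather}
c_\ve\to c\quad\text{in }C([0,T];L^s)\cap L^2(0,T;H^1)\text{ and a.e. in }Q,
\label{c1}\\
c_\ve\rightharpoonup c\quad\text{in }V\cap L^2(0,T;H^2),\qquad
\cK(c_\ve)\rightharpoonup\cK(c)\quad\text{in }L^2(Q).\label{c2}
\end{gather}
The convergence \eqref{c1} also holds for $\rho_\ve$ and $\psi_\ve$.
\end{lemma}

\pf By \eqref{b1}, \eqref{b3}, \eqref{BD} and the chain rule, $c_\ve$ is bounded
in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap V$, and $\na c_\ve$ is bounded in
$L^4(Q)$. Since $|c_\ve|\le1$, fact (b) gives \eqref{c1}, which passes to smooth
functions of $c_\ve$. Weak compactness gives the first part of \eqref{c2}, and
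with it $\p_nc=0$.

The expression $\cK(c_\ve)$ is a combination of $\Delta c_\ve$ and
$|\na c_\ve|^2$, with bounded coefficients that converge a.e. It therefore
converges to $\cK(c)$ in distributions, and it is bounded in $L^2(Q)$. The bound
on $f_0(c)$ follows from \eqref{b1} and Fatou's lemma. \epf

The $L^1$ estimate of $\xi_\ve$ gives compactness of the whole velocity, and not
only of a solenoidal part.

\begin{lemma}\label{lu}
There are $u$ and $\mu$ with the properties in Definition \ref{def}(i) such that
\begin{equation}\label{u1}
u_\ve\to u,\quad\rho_\ve u_\ve\to\rho u\quad\text{in }L^2(Q),\qquad
u_\ve\rightharpoonup u,\quad\mu_\ve\rightharpoonup\mu
\quad\text{in }L^2(0,T;H^1).
\end{equation}
\end{lemma}

\pf The weak convergences and the bounds on the limits follow from \eqref{b1}.
The same estimate bounds $\rho_\ve u_\ve$ in $L^2(0,T;W^{1,3/2})$. By
\eqref{mom2}, \eqref{HR}, \eqref{xi} and the embedding
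$H^3_0\subset W^{1,\infty}$, its time derivative is bounded in
$L^1(0,T;H^{-3})$. As $W^{1,3/2}\Subset L^2$, fact (b) shows that
$\rho_\ve u_\ve$ converges in $L^2(Q)$. The factors $\rho_\ve^{-1}$ are bounded
and converge a.e., so $u_\ve$ converges in $L^2(Q)$ as well. \epf

The sequence $\xi_\ve$ need not be equi-integrable. Nevertheless, we can
identify the limit of its product with $c_\ve$.

\begin{lemma}\label{lp}
There is $\xi\in V'$, represented on $C^1(\overline Q)$ by a finite Radon
measure, such that
\begin{equation}\label{p1}
\xi_\ve\rightharpoonup\xi\quad\text{in }V',\qquad
\iint\xi_\ve c_\ve\to\langle\xi,c\rangle .
\end{equation}
\end{lemma}

\pf By \eqref{xi}, a subsequence of $\xi_\ve$ converges both in the weak
topology of $V'$ and in the sense of measures on $\overline Q$. The two limits
agree on $C^1(\overline Q)$. It remains to show that
$\iint\xi_\ve\eta_\ve\to0$, where $\eta_\ve=c_\ve-c\in V$.

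By \eqref{xi} and \eqref{c1},
$|\iint\xi_\ve\bar\eta_\ve|\le C\sup_t|\bar\eta_\ve(t)|\to0$. For
$\eta_\ve-\bar\eta_\ve$ we use \eqref{rep} with $z_\ve=\mathcal B\eta_\ve$. By
(a), \eqref{c1} and \eqref{c2},
\[
z_\ve\to0\quad\text{in }C([0,T];W^{1,4}),\qquad
\p_tz_\ve\rightharpoonup0\quad\text{in }L^2(Q).
\]
The first convergence, with \eqref{b1} and \eqref{HR}, shows that the endpoint
terms and the terms containing $\mathbb H$ and $R$ tend to zero. The remaining
term $\iint\rho_\ve u_\ve\cdot\p_tz_\ve$ tends to zero because $\rho_\ve u_\ve$
converges strongly in $L^2(Q)$. \epf

\section{Proof of Theorem \ref{th1}}

Let $u,c,\mu,\xi$ be given by Lemmas \ref{lc}--\ref{lp}, and define
\begin{equation}\label{pdef}
p\triangleq\beta^{-1}\big(\mu+\theta c-\cK(c)-\xi\big).
\end{equation}
Then $p$ belongs to $V'$ and is a finite Radon measure, and Definition
\ref{def}(i) holds.

Since $G_\ve\to0$ in $L^2(Q)$, the limit of \eqref{app}$_1$ is \eqref{w1}. The
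limit of \eqref{mu} is
\[
\beta\iint m(c)\na\mu\cdot\na\phi=\iint u\cdot\na\phi .
\]
Because $\beta\rho c=1-\alpha\rho$, this identity and \eqref{w1} imply
\eqref{w2}.

Next, take $z$ as in Definition \ref{def}(iii) in \eqref{mom2}, and integrate by
parts in time. By \eqref{c1} and \eqref{u1}, the tensors
$\rho_\ve u_\ve\otimes u_\ve$ and $\na\psi_\ve\otimes\na\psi_\ve$ converge in
$L^1(Q)$, and $\bS_\ve\rightharpoonup\bS$ in $L^2(Q)$. The terms making up the
pressure converge by \eqref{c2}, \eqref{u1} and \eqref{p1}. Finally,
$R_\ve\to0$ by \eqref{HR}, and $\rho_{0\ve}u_0\to\rho_0u_0$ in $L^2$. In view of
\eqref{K}, we obtain \eqref{w3}.

To prove \eqref{w4}, we may assume that $f_0(\eta)\in L^1(Q)$, and hence
$|\eta|\le1$. The convexity of $f_0+\ve F$ and the boundedness of $F$ give
\[
\iint\xi_\ve(\eta-c_\ve)+\iint f_0(c_\ve)\le\iint f_0(\eta)+C\ve .
\]
Now \eqref{w4} follows from \eqref{p1} and Fatou's lemma.

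For the energy inequality, note that
\[
\bS:\na u=2\nu(c)\Big|\mathcal Du-\frac1d\div u\,\mathbb I\Big|^2
+\Big(\lambda(c)+\frac2d\nu(c)\Big)(\div u)^2 .
\]
The square roots of these two coefficients and of $m$, evaluated at $c_\ve$,
converge boundedly a.e. Hence the dissipation is lower semicontinuous under
\eqref{u1}. Along a further subsequence, the kinetic and gradient energies
converge for a.e.\ $t$, and Fatou's lemma applies to the potential energy. Thus
\eqref{en} and \eqref{E0} yield \eqref{EI}.

Lastly, $f_0'(s)-f_0'(0)$ and $F'(s)$ have the same sign, so
$|f_0'(c_\ve)|\le|\xi_\ve|+C$. If $f_0'(s)\to\pm\infty$ as $s\to\pm1$, then
\eqref{xi} and Fatou's lemma show that $|c|<1$ a.e.\ and $f_0'(c)\in L^1(Q)$.
This proves Theorem \ref{th1}. \epf

\section{Proof of Theorem \ref{th2}}

Put $y_\ve\triangleq(1-c_\ve^2)^{-\gamma/2}$. By \eqref{H4} and its integrated
forms,
\[
y_\ve^2\le C\big(1+|f_0(c_\ve)|\big),\qquad
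|\na y_\ve|^2\le C\big(1+f_0''(c_\ve)\big)|\na c_\ve|^2,\qquad
|\xi_\ve|\le Cy_\ve^{2(\gamma+1)/\gamma}.
\]
The chain rule used here is justified by truncation, as in Lemma \ref{lq}. By
\eqref{b1} and \eqref{BD}, $y_\ve$ is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, and therefore in $L^{10/3}(Q)$.
Consequently $\xi_\ve$ is bounded in $L^r(Q)$, where
\[
r=\frac{10}3\cdot\frac\gamma{2(\gamma+1)}=\frac{5\gamma}{3\gamma+3}\in(1,2).
\]
By Theorem \ref{th1}, $|c|<1$ a.e. Hence \eqref{c1} gives $\xi_\ve\to f_0'(c)$
a.e., and so weakly in $L^r(Q)$. Thus the measure representing $\xi$ is
$f_0'(c)\,dxdt$. The other terms in \eqref{pdef} belong to $L^2(Q)$. We conclude
that $p\in L^r(Q)$ and that $\mu=\beta p+f'(c)+\cK(c)$ a.e.\ in $Q$. This proves
Theorem \ref{th2}. \epf

\end{document}
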